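\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,theorem,parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Unirational Horikawa Surfaces\\ in Every Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liedtke and Sch\"utt found unirational Horikawa surfaces in all positive characteristics outside a set of small positive density. We give a short proof, based on a single equation, which leaves no exceptional primes.
\end{abstract}

\textbf{Keywords:} unirationality, Horikawa surface, Frobenius base change

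\textbf{MSC(2020):} 14J29, 14M20, 14G17

\section{Introduction}

By Castelnuovo's criterion, a unirational complex surface is rational. Zariski \cite{Z} discovered that this fails in characteristic $p>0$, where even surfaces of general type can be unirational. A natural place to look for examples is the boundary of Noether's inequality, that is, among the minimal surfaces of general type with
$$
K^2\,=\,2p_g-4 .
$$
These are the \emph{Horikawa surfaces}. They were classified by Enriques and Horikawa \cite{H} over $\mathbb{C}$, and by Liedtke \cite{L} in positive characteristic. Liedtke also gave unirational examples for $p=2$. For odd $p$, Liedtke and Sch\"utt \cite{LS} studied the following problems:

\begin{enumerate}
\item Which characteristics admit a unirational Horikawa surface?
\item For a given characteristic, do infinitely many values of $p_g$ occur?
\item For a given value of $p_g$, do infinitely many characteristics occur?
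\end{enumerate}

Their main result \cite[Thm.~14]{LS} gives existence for all primes outside a set of density $5\cdot2^{-25}$. Its proof starts from a list of double planes of Delsarte type and computes Fermat surfaces covering them. It then applies unirationality theorems of Shioda--Katsura \cite{SK} and Shioda \cite{S2}, and combines the resulting congruences for thirteen moduli. The first prime left out is $67665781$. The second question is answered affirmatively for $p\not\equiv1\bmod 15$ in \cite[Thm.~13]{LS}.

Both results are contained in the following one.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:main}}\\
\emph{Let $p$ be an odd prime and $q\geq5$ a power of $p$. In characteristic $p$, the surface
$$
y^2\,=\,(x^5-x)(x-t^q)
$$
is birational to a unirational Horikawa surface with $p_g=q-1$.}
\end{trivlist}

Unirationality is seen by solving for $t^q$. The surface lies on the Noether line because it is a double cover of $\PP^1\times\PP^1$ whose branch curve has bidegree $(6,q+1)$ and consists of seven smooth curves, no three through a point. The proof uses no Fermat surfaces, no congruences and no earlier unirationality result.

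Other exponents in the same equation recover the answer to the third question given in \cite[Thm.~12]{LS}. (The bound $g\geq4$ is forced by $K^2>0$.)

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:genus}}\\
\emph{Let $g\geq4$ be even. Every characteristic $p\equiv-1\bmod 4(g+1)$ admits a unirational Horikawa surface with $p_g=g$.}
\end{trivlist}

The source of unirationality in Theorem \ref{thm:main} is classical. Adjoining a $p$-th root to a rational function field is Zariski's construction. In the form of a Frobenius base change of a rational fibration, it was studied for elliptic surfaces by Katsura \cite{Ka}; see also Ito \cite{I}. Horikawa surfaces with highly singular branch curves appear in Persson's work \cite{P}. The closest precedent is \cite[Sect.~3]{LS}, which follows Pho and Shimada \cite{PS} in using a plane branch curve where one variable occurs only as a $q$-th power. That curve must have degree $8$ or $10$, and the examples obtained have $q=7$ or $q=9$. Our observation is that on $\PP^1\times\PP^1$ the Noether line prescribes only one of the two degrees, so that the other can accommodate any $q$. As a result, our $p_g$ grows with $p$, while the surfaces used for \cite[Thm.~14]{LS} have $p_g\leq 6$. We know of no earlier construction covering all odd primes.

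Section \ref{s:covers} computes the invariants of the relevant double covers, and Section \ref{s:main} proves Theorem \ref{thm:main}. The remaining two sections are complements: Section \ref{s:genus} proves Theorem \ref{thm:genus}, and Section \ref{s:two} gives a direct argument for $p=2$.

\section{Double covers on the Noether line}
\label{s:covers}

We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{Definition}
A \emph{Horikawa surface} is a smooth projective minimal surface of general type with $K^2=2p_g-4$.
\end{Definition}

Let $Q=\PP^1\times\PP^1$, with affine coordinates $x,t$. We identify sections of $\OO_Q(a,b)$ with polynomials of degree at most $a$ in $x$ and at most $b$ in $t$. We need two textbook facts, both valid in every characteristic.

\begin{enumerate}
\item[(a)] Let $L$ be a line bundle on $Q$ and $F\neq0$ a section of $L^{2}$. The double cover $\pi:Y\to Q$ given by $y^2=F$ satisfies $\pi_*\OO_Y=\OO_Q\oplus L^{-1}$ and $\omega_Y=\pi^*(\omega_Q\otimes L)$, cf.~\cite[Sect.~0.1]{CD}.
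\item[(b)] A surface singularity has \emph{type $A$} if it is formally isomorphic to $uv=w^{j}$ for some $j\geq2$. A surface $Y$ with only such singularities is normal, and its minimal resolution $\rho:X\to Y$ satisfies $\omega_X=\rho^*\omega_Y$, cf.~\cite[Ch.~3 and 4]{B}.
\end{enumerate}

They yield the following well-known lemma.

\begin{Lemma}
\label{lem:cover}
Let $g\geq4$ be even and let $F$ be a section of $\OO_Q(6,g+2)$. Suppose that the double cover $Y:y^2=F$ has only singularities of type $A$. Then its minimal resolution $X$ is a Horikawa surface with $p_g=g$.
\end{Lemma}

\emph{Proof:}
Here $L=\OO_Q(3,\frac g2+1)$. The surface $Y$ is normal with $h^0(\OO_Y)=1$, hence irreducible. By (a) and (b), $\omega_X$ is the pull-back of the ample bundle $M=\omega_Q\otimes L=\OO_Q(1,\frac g2-1)$. So $K_X$ is nef and
$$
K_X^2\,=\,2\,(M\cdot M)\,=\,2g-4\,>\,0 .
$$
Thus $X$ is minimal of general type. The projection formula gives
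$p_g(X)=h^0(M)+h^0(\omega_Q)=g$.
\qed

\section{Unirational Horikawa surfaces in odd characteristic}
\label{s:main}

Let $p$ be odd and let $n\geq5$ be an odd integer. Consider the double cover of $Q$ given by
\begin{equation}
\label{eq:Y}
Y_n:\quad y^2\,=\,(x^5-x)(x-t^n),
\end{equation}
where the right-hand side is read as a section of $\OO_Q(6,n+1)$.

\begin{Proposition}
\label{prop:Xn}
The minimal resolution $X_n$ of $Y_n$ is a Horikawa surface with $p_g=n-1$.
\end{Proposition}

\emph{Proof:}
By Lemma \ref{lem:cover}, we only have to check the singularities. The branch curve consists of the five distinct lines $x=a$ with $a^5=a$, the graph $x=t^n$, and the line $t=\infty$, each with multiplicity one. These curves are smooth, so $Y_n$ can be singular only over their intersection points.

The first six curves are sections of the projection to the $t$-line. They therefore meet the fibre $t=\infty$ transversally, and they do so in the six distinct points $(a,\infty)$ and $(\infty,\infty)$. Over these points, $Y_n$ has local equation $y^2=uv$.

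The other intersection points are the $(a,b)$ with $a^5=a$ and $b^n=a$. Put $u=x-a$ and $w=t-b$, and write $t^n-a=2\varepsilon w^m$ with $m\geq1$ and a unit $\varepsilon\in k[[w]]$. The unit $(x^5-x)/u$ is a square in $k[[u]]$, so we can absorb it into $y$. Then (\ref{eq:Y}) becomes $y^2=u(u-2\varepsilon w^m)$, or equivalently
$$
(u-\varepsilon w^m-y)\,(u-\varepsilon w^m+y)\,=\,\varepsilon^2w^{2m}.
$$
The two factors on the left, each divided by $\varepsilon$, form a system of formal coordinates together with $w$. Hence this singularity has type $A$ as well.
\qed

\begin{Theorem}
\label{thm:main}
Let $p$ be an odd prime and $q\geq5$ a power of $p$. In characteristic $p$, the surface $y^2=(x^5-x)(x-t^q)$ is birational to a unirational Horikawa surface with $p_g=q-1$.
\end{Theorem}

\emph{Proof:}
By Proposition \ref{prop:Xn}, $X_q$ is a Horikawa surface with $p_g=q-1$. Its equation can be written as $t^q=x-y^2/(x^5-x)$. Since taking $q$-th powers is a field homomorphism, this is solved by
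$$
x\,=\,u^q,\qquad y\,=\,v^q,\qquad t\,=\,u-\frac{v^2}{u^5-u}
$$
for independent variables $u,v$. The resulting rational map $\PP^2\dashrightarrow X_q$ is dominant, because $u^q$ and $v^q$ are algebraically independent.
\qed

So every odd characteristic admits unirational Horikawa surfaces, with infinitely many values of $p_g$. This settles the first two questions.

\section{Fixed geometric genus}
\label{s:genus}

We now fix $n$ and let $p$ vary. A monomial substitution leads from (\ref{eq:Y}) to the surface $z^2=(a^{p+1}-1)(1-b^{p+1})$. Its unirationality is due to Shioda \cite{S2} and also underlies \cite[Thm.~12]{LS}. We verify it directly, by a substitution in the spirit of Shioda's treatment of Fermat surfaces \cite{S1}; compare also \cite[Sect.~4]{KS}.

\begin{Theorem}
\label{thm:genus}
Let $g\geq4$ be even. Every characteristic $p\equiv-1\bmod 4(g+1)$ admits a unirational Horikawa surface with $p_g=g$.
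\end{Theorem}

\emph{Proof:}
Write $n=g+1$ and $p+1=4mn$. By Proposition \ref{prop:Xn}, it suffices to show that $X_n$ is unirational. For independent variables $u,v$, set
$$
a=\frac{u+1}{u-1},\qquad b=\frac{v+1}{v-1},\qquad x=a^{mn},\qquad t=a^mb^{4m}.
$$
Then $x$ and $t$ are algebraically independent, with $x^4=a^{p+1}$ and $t^n=x\,b^{p+1}$. We have $a^{p+1}-1=2(u^p+u)/(u-1)^{p+1}$, and likewise for $b$. Therefore
$$
(x^5-x)(x-t^n)\,=\,-\,\frac{4x^2\,(u^p+u)(v^p+v)}{(u-1)^{p+1}(v-1)^{p+1}} .
$$
As $p+1$ is even, this becomes a square in the finite extension $E=k(u,v,r)$ of $k(u,v)$, where $r$ is a solution of
$$
u^p+u\,=\,-r^{2p}\,(v^p+v).
$$
Hence $k(X_n)$ embeds into $E$. Now $s=u+r^2v$ satisfies
$$
s^p+s\,=\,(u^p+u)+r^{2p}v^p+r^2v\,=\,(r^2-r^{2p})\,v .
$$
Since $r\notin k$, it follows that $v$, and then $u$, lie in $k(r,s)$. So $E=k(r,s)$ is a rational function field.
\qed

By Dirichlet's theorem there are infinitely many such primes, which answers the third question for even $p_g$.

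\section{A remark on characteristic 2}
\label{s:two}

The prime $2$ does not affect densities, and it is covered by \cite[Sect.~5]{L}. For completeness, we deduce this case from Lemma \ref{lem:cover} by the usual dimension count for inseparable covers, cf.~\cite[Sect.~V.5]{Ko}.

\begin{Proposition}[Liedtke]
In characteristic $2$, every even $g\geq4$ is the geometric genus of a unirational Horikawa surface.
\end{Proposition}

\emph{Proof:}
Let $F$ be a general section of $\OO_Q(6,g+2)$ and let $Y$ be the double cover $y^2=F$. Around a point of one of the four standard affine charts of $Q$, expand
$$
F\,=\,c_0+c_1u+c_2v+c_3uv+c_4u^2+c_5v^2+\dots
$$
The equations $c_1=c_2=c_3=0$ are three independent linear conditions on $F$. Since $\dim Q=2$, a general $F$ satisfies them at no point. If $(c_1,c_2)\neq(0,0)$, then $Y$ is smooth over the point. Otherwise $c_3\neq0$, and $z=y+\sqrt{c_0}+\sqrt{c_4}\,u+\sqrt{c_5}\,v$ satisfies
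$$
z^2\,=\,c_3uv+(\mbox{terms of order at least $3$ in $u,v$}).
$$
The right-hand side defines a node, so it is a product of two formal coordinates. Hence the singularity has type $A$, and Lemma \ref{lem:cover} applies. Finally, $k(Y)=k(x,t,\sqrt F)$ is contained in $k(\sqrt x,\sqrt t)$.
\qed

Together with Theorem \ref{thm:main}, this shows that the exceptional set in \cite[Thm.~14]{LS} can be taken to be empty.

\end{document}
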